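\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq 0}}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Positive quantum dilogarithm identities]{Positive quantum dilogarithm identities for symmetrizable Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
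A symmetrizable generalized Cartan matrix with an acyclic orientation defines a finite product of quantum dilogarithms, and a central charge factorizes it along rays. For a generic central charge we prove that every factor is a product of quantum dilogarithms with nonnegative integer exponents, if suitable intervals and quantum dilogarithms of higher degree are used. This is a positivity theorem for refined Donaldson--Thomas invariants of all acyclic valued quivers. It includes divisible dimension vectors and assumes nothing about the symmetrizer. The proof realizes each factor as the character of a coideal subalgebra and decomposes this subalgebra by a second slope.
\end{abstract}

\maketitle

\section{Introduction}

Dimofte, Gukov and Soibelman \cite{DGS} expressed refined wall-crossing in $SU(2)$ gauge theories by four identities, each equating a finite and an infinite product of quantum dilogarithms. Sugawara \cite{Sug} proved them by projecting product formulas for the universal R-matrix of four quantum affine algebras to a quantum torus. In each case a computation showed that the part coming from imaginary roots is again a product of quantum dilogarithms. In this paper we study this phenomenon for arbitrary symmetrizable Kac--Moody algebras.

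Put $P_p(z):=1+z+\dots+z^{p-1}$, and for $d\geq 1$ let
\begin{equation}
\E^{(p)}_d(x):=\prod_{j\geq 0}P_p\bigl(q^{d(2j+1)}x\bigr),\qquad \E_d(x):=\E^{(2)}_d(x).
\end{equation}
The series $\E_1$ is the quantum dilogarithm of \cite{Sug} with $q$ replaced by $q^{-1}$. As in \cite{Nak2}, $d$ is called the interval. The series $\E^{(p)}_d$ is a quantum dilogarithm of degree $p-1$ in the sense of \cite{Nak1}.

Let $(a_{ij})_{i,j=1}^n$ be a generalized Cartan matrix, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. Let $y_iy_j=q^{2d_ia_{ij}}y_jy_i$ for $i<j$. A central charge $Z$ determines a wall-crossing formula
\begin{equation}\label{eq:wcf}
\E_{d_1}(y_1)\,\E_{d_2}(y_2)\cdots\E_{d_n}(y_n)=\prod_{\ell}^{\curvearrowright}\bA_\ell ,
\end{equation}
where $\ell$ runs clockwise through the rays of the upper half plane, and $\bA_\ell-1$ contains only monomials $y^\gamma$ with $Z(\gamma)\in\ell$. Up to powers of $q$, the coefficients of $\bA_\ell$ count semistable representations of the associated valued quiver (cf.\ \cite{Rei}). For generic $Z$ the monomials of each $\bA_\ell$ commute. One can then write $\bA_\ell$ as a product of powers of quantum dilogarithms, and the exponents are the refined Donaldson--Thomas invariants.

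When all $d_i$ equal $1$, these invariants are positive. Efimov \cite{Efi} proved this for symmetric quivers, as conjectured in \cite{KS}. Meinhardt and Reineke \cite{MR} proved it for generic stability on any quiver, by identifying the invariants with intersection Betti numbers; see also \cite{DMe}. Their theorem underlies the positivity of skew-symmetric quantum scattering diagrams \cite{DMa}.

For unequal $d_i$, on the other hand, Betti numbers are replaced by traces of Frobenius, and the direct analogue is false. Negative coefficients appear already in rank two \cite{LLRZ}. Nakanishi \cite{Nak2} found them systematically and raised the problem of understanding positivity in this setting \cite[Problem 12.10]{Nak3}. Tang \cite{Tang} has recently obtained positive factorizations in rank two when one $d_i$ divides the other. His method splits a quantum dilogarithm into several with a common interval, and so returns to the case of equal $d_i$. This reduction needs all $d_ia_{ij}$ $(i\neq j)$ to be divisible by all $d_k$, which usually fails in higher rank.

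We show that positivity holds for every symmetrizable matrix when the intervals are chosen appropriately. Put
\begin{equation}
N:=\operatorname{lcm}(d_1,\dots,d_n),\qquad N_0:=N/\gcd\bigl(N,\ d_ia_{ij}\ (i\neq j)\bigr).
\end{equation}
Let $Z$ be generic, and let $i$ be any index such that the vectors $\gamma$ on the ray $\ell$ have $i$-th coordinate $\gamma_i>0$. A special case of our Main Theorem \ref{thm:main} reads
\begin{equation}\label{eq:intro}
\bA_\ell=\prod_{Z(\gamma)\in\ell}\ \prod_{k\in\Z}\ \prod_{p\mid 2N_0}
\E^{(p)}_{d_i\gamma_i}(q^ky^\gamma)^{c(\gamma,k,p)},\qquad c(\gamma,k,p)\in\N .
\end{equation}
Here $p$ is prime, and each $\gamma$ contributes finitely many factors. Only ordinary quantum dilogarithms occur if $N_0$ is a power of $2$, in particular for every matrix of rank two. In general one can rewrite \eqref{eq:intro} using ordinary quantum dilogarithms alone. The exponent at $(\gamma,k)$ is then nonnegative unless an odd prime divides all of $N_0$, $\gamma$ and $k$. We do not know the sign of these remaining exponents, so we do not know whether the factors with $p>2$ are ever necessary. We do not treat cluster scattering diagrams of non-acyclic type.

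In Section \ref{sec:shuffle} we realize $\bA_\ell$ as the character of a subquotient $A$ of a shuffle algebra. For $d_i=1$ this is a theorem of Franzen and Reineke \cite{FR}, proved with the geometry of representation spaces. We use a depth argument instead. It also shows that certain determinants are nonzerodivisors on $A$.

For indivisible $\gamma$ this already gives positivity. For divisible $\gamma$ one has to subtract the symmetric powers of the smaller invariants, and this is the main difficulty, because $A$ is not commutative and has no evident perverse filtration. In Section \ref{sec:coideal} we prove a product formula for characters of coideal subalgebras in a class of topological braided bialgebras. It combines the slope decomposition of shuffle algebras due to Negu\c t \cite{Neg} with Kharchenko's idea of extracting leading terms in coideal subalgebras \cite{Kha}. We give a complete proof, since neither work covers our situation.

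In Section \ref{sec:construct} we invert the determinants and show that $A$ is a coideal subalgebra of its localization. This yields \eqref{eq:intro}. Section \ref{sec:examples} contains examples and the final statement.

\section{Product formula for the shuffle algebra}\label{sec:shuffle}

\subsection{Quantum torus and central charges}

Let $Q=\bigoplus_i\Z\alpha_i$ be the root lattice and $Q_+=\sum_i\N\alpha_i$. For $\gamma=\sum_i\gamma_i\alpha_i$ put $\hgt\gamma=\sum_i\gamma_i$. Define bilinear forms by
\begin{equation}
\langle\alpha_i,\alpha_j\rangle:=\begin{cases}0&i<j\\ d_i&i=j\\ d_ia_{ij}&i>j\end{cases},
\qquad \{\beta,\gamma\}:=\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle .
\end{equation}
We work with formal series $\sum_{\gamma\in Q_+}c_\gamma y^\gamma$ over $\Q((q))$, where $y^\beta y^\gamma=q^{-\{\beta,\gamma\}}y^{\beta+\gamma}$ and $y_i=y^{\alpha_i}$.

A \textbf{central charge} is a homomorphism $Z:Q\to\C$ with $\operatorname{Im}Z(\alpha_i)>0$ for all $i$. We fix one. The phase of $\gamma\in Q_+\setminus\{0\}$ is $\phi(\gamma):=\arg Z(\gamma)\in(0,\pi)$. For a ray $\ell$ let
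\[
\Lambda_\ell:=\{0\}\cup\{\gamma\in Q_+\mid Z(\gamma)\in\ell\}.
\]
By induction on the height, there is a unique factorization \eqref{eq:wcf} in which $\bA_\ell$ has constant term $1$ and is supported on $\Lambda_\ell$. We call $\ell$ \textbf{symmetric} if $\{\cdot,\cdot\}$ vanishes on $\Lambda_\ell\times\Lambda_\ell$. For $Z$ outside countably many hypersurfaces, each $\Lambda_\ell$ consists of the multiples of one vector, and so every ray is symmetric.

\subsection{The shuffle algebra}

A set of variables of type $\gamma\in Q_+$ consists of $\gamma_i$ variables of color $i$ for each $i$. A variable of color $i$ has degree $d_i$. Let $R_\gamma$ be the ring of complex polynomials in such a set which are symmetric in each color. With $l_{ij}:=\operatorname{lcm}(d_i,d_j)$, put
\begin{equation}\label{eq:zeta}
\zeta(u,v):=\bigl(v^{l_{ij}/d_j}-u^{l_{ij}/d_i}\bigr)^{-\langle\alpha_i,\alpha_j\rangle/l_{ij}}
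\qquad(u\text{ of color }i,\ v\text{ of color }j).
\end{equation}
This is a polynomial for $i\neq j$, and it is $(v-u)^{-1}$ for $i=j$. For sets of variables let $\zeta(X,Y):=\prod_{u\in X,\,v\in Y}\zeta(u,v)$. The formula
\begin{equation}
(f*g)(U):=\sum_{U=X\sqcup Y}f(X)\,g(Y)\,\zeta(X,Y)\qquad(f\in R_\beta,\ g\in R_\gamma),
\end{equation}
where $X,Y$ have types $\beta,\gamma$, defines an associative product on $R=\bigoplus_\gamma R_\gamma$. The simple poles cancel by symmetry. For $d_i=1$ this is the cohomological Hall algebra of \cite{KS}. The polynomials \eqref{eq:zeta} are of the kind used for quiver Hecke algebras \cite{KL}.

The \textbf{weight} of a homogeneous $f\in R_\gamma$ is $\wt f:=2\deg f+\langle\gamma,\gamma\rangle$. Since $\zeta(X,Y)$ has degree $-\langle\beta,\gamma\rangle$, we have
\begin{equation}\label{eq:wt}
\wt(f*g)=\wt f+\wt g-\{\beta,\gamma\}.
\end{equation}
The character of a space $V$ graded by type and weight is $\ch V=\sum\dim V_{\gamma,k}\,q^ky^\gamma$. By Euler's identity, $\bigoplus_mR_{m\alpha_i}$ has character $\E_{d_i}(y_i)$. The product $R_{\gamma_1\alpha_1}\otimes\dots\otimes R_{\gamma_n\alpha_n}\to R_\gamma$ is bijective because its $\zeta$-factors are $1$. Hence $\ch R$ is the left side of \eqref{eq:wcf}.

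For a sequence $\bb=(\beta^1,\dots,\beta^s)$ in $Q_+$ with sum $\gamma$, let $R_\bb:=R_{\beta^1}\otimes\dots\otimes R_{\beta^s}$. It is a finite $R_\gamma$-module, and the iterated product $\pi_\bb:R_\bb\to R_\gamma$ is $R_\gamma$-linear. We therefore have an ideal and a graded commutative ring
\begin{equation}
I_\gamma:=\sum_{0<\beta<\gamma,\ \phi(\beta)>\phi(\gamma)}R_\beta*R_{\gamma-\beta},\qquad A_\gamma:=R_\gamma/I_\gamma .
\end{equation}
We put $A_\bb:=A_{\beta^1}\otimes\dots\otimes A_{\beta^s}$.

\subsection{The Harder--Narasimhan filtration}

A sequence $\bb$ is an \textbf{HN type} if its terms are nonzero and their phases strictly decrease. For any sequence define the mass
\[
m(\bb):=\int_0^\pi\max_{0\leq r\leq s}\operatorname{Im}\bigl(e^{-\sqrt{-1}\,\theta}Z(\beta^1+\dots+\beta^r)\bigr)\,d\theta .
\]
The number $\operatorname{Im}(e^{-\sqrt{-1}\,\theta}Z(\beta))$ has the sign of $\phi(\beta)-\theta$. This gives the following properties.
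\begin{enumerate}
\item[(M1)] The mass is unchanged if we delete a zero term, or if we replace adjacent terms with $\phi(\beta^r)\leq\phi(\beta^{r+1})$ by their sum.
\item[(M2)] For an HN type, $m(\bb)=\sum_r\bigl(|Z(\beta^r)|-\operatorname{Re}Z(\beta^r)\bigr)$.
\item[(M3)] If a term $\beta^r$ of an HN type is replaced by two terms $\beta,\beta^r-\beta$ with $\phi(\beta)>\phi(\beta^r)$, the mass strictly increases. Indeed the integrand does not decrease, and it increases at $\theta=\phi(\beta^r)$.
\item[(M4)] For termwise sums, $m(\bb'+\bb'')\leq m(\bb')+m(\bb'')$.
\end{enumerate}
Let $F^mR_\gamma$ be the sum of the images of the $\pi_\bb$ with $m(\bb)\geq m$. By (M1) and associativity, HN types suffice in this sum. By (M3) we obtain an $R_\gamma$-linear surjection
\begin{equation}
\psi_\gamma:\bigoplus_{\bb\text{ HN type with sum }\gamma}A_\bb\longrightarrow\gr_FR_\gamma .
\end{equation}
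By (M2), the type $(\gamma)$ has strictly smaller mass than the other HN types. On that summand $\psi_\gamma$ is the identity of $A_\gamma=R_\gamma/I_\gamma$.

\subsection{Localization}

A closed point $\xi$ of $\operatorname{Spec}R_\gamma$ is a multiset of colored complex numbers. For a number $u$ of color $i$ put $T(u):=u^{N/d_i}$. The nonempty fibers of $T$ on $\xi$ are called the \textbf{clusters} of $\xi$. Since $l_{ij}$ divides $N$, the function $\zeta(u,v)$ has neither a zero nor a pole when $T(u)\neq T(v)$. The points with only one cluster form a closed subset of dimension one.

\begin{lem}\label{lem:local}
Let $\xi=\xi'\sqcup\xi''$, where $\xi',\xi''$ are nonempty unions of clusters, of types $\gamma',\gamma''$. Let a hat denote completion at $\xi$, or at $(\xi',\xi'')$.
\begin{enumerate}
\item If $\phi(\gamma')\neq\phi(\gamma'')$, then $\widehat A_\gamma=0$. Otherwise $\widehat A_\gamma\cong(A_{\gamma'}\otimes A_{\gamma''})^{\wedge}$.
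\item If $\psi_{\gamma'}$ and $\psi_{\gamma''}$ are bijective, so is $\widehat\psi_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Hensel's lemma, $\widehat R_\gamma=(R_{\gamma'}\otimes R_{\gamma''})^\wedge$. More generally,
\begin{equation}\label{eq:hensel}
\widehat R_\bb=\bigoplus_{\bb'+\bb''=\bb}(R_{\bb'}\otimes R_{\bb''})^\wedge ,
\end{equation}
where $\bb',\bb''$ have sums $\gamma',\gamma''$ and may have zero terms. On each summand, $\widehat\pi_\bb$ is multiplication by the unit $\prod_{r<r'}\zeta(X'_r,X''_{r'})\,\zeta(X''_r,X'_{r'})$, followed by $\pi_{\bb'}\otimes\pi_{\bb''}$.

Consequently $\widehat I_\gamma$ is generated by the ideals $(R_{\beta'}*R_{\gamma'-\beta'})\otimes(R_{\beta''}*R_{\gamma''-\beta''})$ with $\phi(\beta'+\beta'')>\phi(\gamma)$. If, say, $\phi(\gamma')>\phi(\gamma'')$, the choice $\beta'=\gamma'$, $\beta''=0$ gives the unit ideal. If the phases agree, one of $\beta',\beta''$ must have phase greater than $\phi(\gamma)$, and the other may be taken to be zero. So $\widehat I_\gamma$ is generated by $I_{\gamma'}$ and $I_{\gamma''}$. This proves (1).

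Let $\bb$ be an HN type. By (1), applied to each tensor factor, $\widehat A_\bb$ is the direct sum of the $(A_{\bb'}\otimes A_{\bb''})^\wedge$ for which all nonzero terms of $\bb'$ and $\bb''$ have the same phase as the corresponding term of $\bb$. After deleting zeros, $\bb'$ and $\bb''$ are HN types. Every pair of HN types with sums $\gamma',\gamma''$ arises exactly once in this way, by adding the terms of equal phase, and then $m(\bb)=m(\bb')+m(\bb'')$ by (M2).

It follows that $\widehat F^m$ contains the completion of $\sum_{m'+m''\geq m}F^{m'}\otimes F^{m''}$. The reverse inclusion follows from \eqref{eq:hensel} and (M4). Thus $\widehat\psi_\gamma$ is the completion of $\psi_{\gamma'}\otimes\psi_{\gamma''}$, up to a unit on each summand of its source. This proves (2).
\end{proof}

\subsection{Product formula}

Let $D_i\in R_\gamma$ be the product of all variables of color $i$. Below, depth is taken at the origin, and the zero module has infinite depth.

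\begin{thm}\label{thm:HN}
For every nonzero $\gamma\in Q_+$, the map $\psi_\gamma$ is bijective, $A_\gamma$ has depth at least $1$, and each $D_i$ is a nonzerodivisor on $A_\gamma$. Consequently
\[
\bA_\ell=\ch\bigoplus_{\gamma\in\Lambda_\ell}A_\gamma .
\]
\end{thm}

\begin{proof}
We use induction on $\hgt\gamma$. In height one, $A_\gamma=R_\gamma$ is a polynomial ring in one variable and the assertions are clear. Let $\hgt\gamma\geq2$.

By Lemma \ref{lem:local}(2), $\ker\psi_\gamma$ is supported on points with one cluster, so it has dimension at most one. It lies in the direct sum of the $A_\bb$ with $s\geq2$ terms. These modules have depth at least $2$ by induction, because depth is additive under tensor products over $\C$ and is unchanged under finite ring extensions. A module of depth at least $2$ has no associated prime of dimension at most one \cite[Proposition 1.2.13]{BH}. Hence $\psi_\gamma$ is bijective.

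Now $I_\gamma$ is an iterated extension of modules of depth at least $2$, and $R_\gamma$ has depth at least $2$. Therefore $A_\gamma$ has depth at least $1$.

The kernel of $D_i$ on $A_\gamma$ vanishes at points with several clusters, by Lemma \ref{lem:local}(1) and induction. At a point with one cluster, other than the origin, $D_i$ is a unit. So the kernel is supported at the origin, and it is zero by the depth estimate.

The last assertion follows from the bijectivity of $\psi_\gamma$, from \eqref{eq:wt}, and from the uniqueness of \eqref{eq:wcf}.
\end{proof}

\section{Slope decomposition of coideal subalgebras}\label{sec:coideal}

\subsection{Weighted bialgebras}

This section is independent of the previous one. Let $\Gamma$ be a lattice with two homomorphisms $\hgt,\wt:\Gamma\to\Z$.

\begin{dfn}\label{dfn:weighted}
A \textbf{weighted bialgebra} is a $\Gamma$-graded algebra $H=\C\oplus\bigoplus_{\hgt a>0}H_a$ with the following data.
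\begin{enumerate}
\item[(W1)] Coassociative maps $\Delta_{a,b}:H_{a+b}\to H_a\otimes H_b$ with $\Delta_{0,a}f=1\otimes f$ and $\Delta_{a,0}f=f\otimes1$. For given $f$ and $k$, only finitely many $\Delta_{a,b}f$ with $\wt a\geq k$ are nonzero. We write $\Delta f=\sum f_{(1)}\otimes f_{(2)}$ for the formal sum of all components.
\item[(W2)] An action $a\mapsto\kappa_a$ of $\Gamma$ by graded automorphisms of the product and the coproduct.
\item[(W3)] Linear maps $c_j:H\otimes H\to H\otimes H$ $(j\geq0)$ such that
\begin{equation}\label{eq:mult}
\Delta(fg)=\sum_{j\geq0}(\mathrm{mult}\otimes\mathrm{mult})(1\otimes c_j\otimes1)(\Delta f\otimes\Delta g).
\end{equation}
Here $c_0(f\otimes g)=\kappa_a(g)\otimes f$ for $f\in H_a$, and $c_j$ maps $H_a\otimes H_b$ into the sum of the $H_{b-e}\otimes H_{a+e}$ with $\hgt e=0$ and $\wt e=j$.
\end{enumerate}
We call $H$ \textbf{strict} if $c_j=0$ for $j>0$ and every $\Delta f$ is a finite sum.
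\end{dfn}

By (W1), each component of \eqref{eq:mult} is a finite sum. A strict $H$ is an ordinary braided bialgebra, and it is a weighted bialgebra for any choice of $\wt$.

By a \textbf{coideal subalgebra} we mean a graded subalgebra $K\subset H$ such that $\Delta_{a,b}K_{a+b}\subset H_a\otimes K_b$ for all $a,b$, and such that $\bigoplus_{\hgt a\leq h,\ \wt a\leq k}K_a$ is finite dimensional for all $h,k$. We do \emph{not} require $K$ to be stable under $\kappa$. Its character is $\ch K=\sum_a\dim K_a\,x^a$, in commuting variables.

\subsection{Factorization by slope}

For $\mu\in\Q$ put $\chi(a):=\wt a-\mu\hgt a$. Let $J_\mu$ be the right ideal generated by the $H_a$ with $\chi(a)>0$.

\begin{lem}\label{lem:sep}
If $V\subset H_a$ is finite dimensional, then $V\cap J_\mu=0$ for all sufficiently large $\mu$.
\end{lem}

\begin{proof}
First fix $\mu$. Put $\eta(b):=(\chi(b),-\hgt b)$, and order such pairs lexicographically. For a degree $b$ occurring in $H$, we have $\eta(b)>0$ exactly when $\chi(b)>0$, and $\eta(b)=0$ only when $b=0$. For a homogeneous $f$, let $\Delta^cf$ be the sum of the $\Delta_{b,b'}f$ with $\eta(b)=c$. If $f\neq0$, let $\nu(f)$ be the largest $c$ with $\Delta^cf\neq0$. Then $\nu(f)\geq0$ and $\nu(f)\geq\eta(\deg f)$.

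Let $H^-$ and $H^+$ be the graded subspaces defined by $\nu(f)\leq0$ and by $\nu(f)\leq\eta(\deg f)$, respectively. By (W3), $\nu(fg)\leq\nu(f)+\nu(g)$, and only the term $j=0$ can contribute to $\Delta^{\nu(f)+\nu(g)}(fg)$. Hence $H^+$ is a subalgebra. Moreover, for $f\in H^+$ with $\eta(\deg f)=c$ and $g\in H^-$, we get $\nu(fg)\leq c$ and $\Delta^c(fg)=f\otimes g$. So the multiplication $H^+\otimes H^-\to H$ is injective.

It is also surjective. If $c=\nu(f)$, coassociativity and the maximality of $c$ give $\Delta^cf\in H^+\otimes H^-$. Subtracting its product from $f$ leaves zero or lowers $\nu$. This can be repeated only finitely often, since $\chi$ takes discrete values and heights are bounded.

Let $\mathfrak h$ be the augmentation ideal of $H^+$. The degrees in $H^-$ have $\chi\leq0$, so $H_b\subset\mathfrak hH^-$ whenever $\chi(b)>0$. Thus $J_\mu\subset\mathfrak hH=\mathfrak hH^-$, and $J_\mu\cap H^-=0$. Finally, (W1) shows that $V\subset H^-$ for large $\mu$.
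\end{proof}

Put $\overline H:=H/J_\mu$. All its degrees satisfy $\chi\leq0$. Let $B_\mu\subset\overline H$ be the part with $\chi=0$.

\begin{prop}\label{prop:slope}
The space $B_\mu$ is a strict weighted bialgebra, with the induced action $\kappa$. Let $K$ be a coideal subalgebra of $H$, with image $\overline K$ in $\overline H$. Then $K_\mu:=\overline K\cap B_\mu$ is a coideal subalgebra of $B_\mu$, and
\[
\ch K=\prod_{\mu\in\Q}\ch K_\mu .
\]
\end{prop}

\begin{proof}
Write $B=B_\mu$. Left multiplication by an element with $\chi=0$ preserves $J_\mu$. So $B$ is an algebra and $\overline H$ is a left $B$-module.

If $\chi(f)>0$, each term of $\Delta f$ has $\chi(f_{(1)})>0$ or $\chi(f_{(2)})>0$. In \eqref{eq:mult}, the map $c_j$ can only raise the weight of $f_{(2)}$. Therefore $J_\mu$ is a coideal and $\Delta$ descends to $\overline H$, where it is a finite sum by (W1). The same observation gives
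\begin{equation}\label{eq:hopfmod}
\Delta(bf)=\sum b_{(1)}\,\kappa_{\deg b_{(2)}}(f_{(1)})\otimes b_{(2)}f_{(2)}\qquad(b\in B,\ f\in\overline H),
\end{equation}
where $\Delta b\in B\otimes B$. Thus $B$ is strict. It is now immediate that $K_\mu$ is a coideal subalgebra, that $K_\mu\overline K\subset\overline K$, and that $\Delta\overline K\subset\overline H\otimes\overline K$.

Let $B_{\geq h}$ be the part of $B$ of height at least $h$, and put $L:=\overline H/B_{\geq1}\overline H$. Let $\rho:\overline H\to L$ be the quotient map and $\varpi:\overline H\to B$ the graded projection. Put
\[
\Theta:=(\varpi\otimes\rho)\Delta,\qquad\Theta':=(\rho\otimes\varpi)\Delta .
\]
For homogeneous $b\in B$ of height $h$, formula \eqref{eq:hopfmod} gives
\begin{equation}\label{eq:theta}
\begin{aligned}
\Theta(bf)&\equiv b\otimes\rho(f)&&\bmod B_{\geq h+1}\otimes L,\\
\Theta'(bf)&\equiv\kappa_{\deg b}\,\rho(f)\otimes b&&\bmod L\otimes B_{\geq h+1}.
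\end{aligned}
\end{equation}
Filter $\overline H$ by the subspaces $B_{\geq h}\overline H$. This filtration is finite in each degree. Multiplication induces a surjection $B\otimes L\to\gr\overline H$, which is injective by the first line of \eqref{eq:theta}. We claim that, for the induced filtration,
\begin{equation}\label{eq:grK}
\gr\overline K=K_\mu\otimes\rho(\overline K).
\end{equation}
The right side is contained in the left because $K_\mu\overline K\subset\overline K$. Conversely, let $f\in\overline K$. Since $\Theta f\in B\otimes\rho(\overline K)$, the symbol of $f$ lies in $B\otimes\rho(\overline K)$. Since $\Theta'f\in L\otimes K_\mu$ and each $\kappa_a$ is invertible on $L$, the symbol also lies in $K_\mu\otimes L$. This proves \eqref{eq:grK}.

Now work modulo terms of height greater than $h$. Only slopes $\mu\in\frac1{h!}\Z$ matter. In these heights $L=H/J_{\mu^-}$, where $\mu^-=\mu-1/h!$. So \eqref{eq:grK} says that
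\[
\ch\bigl(K/(K\cap J_\mu)\bigr)=\ch K_\mu\cdot\ch\bigl(K/(K\cap J_{\mu^-})\bigr).
\]
The left side is $1$ for very negative $\mu$, because the weights of $K$ are bounded below in each height. By Lemma \ref{lem:sep}, it converges coefficientwise to $\ch K$ as $\mu\to\infty$.
\end{proof}

\subsection{Characters of coideal subalgebras}

\begin{thm}\label{thm:coideal}
Let $M$ be a positive even integer, and let $H$ be a weighted bialgebra on which every $\kappa_a^M-1$ is locally nilpotent. If $K'\subset K$ are coideal subalgebras, then $\ch K/\ch K'$ is a product of factors $P_p(x^a)$, where $\hgt a>0$ and $p$ is a prime divisor of $M$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:slope}, we may assume that $H$ is strict and that $K$ is finite dimensional in each height. It suffices to find a factorization modulo heights greater than $h$, for each $h$. Indeed there are only finitely many such factorizations for a given $h$, because all factors have nonnegative coefficients. A compatible system then exists by K\"onig's lemma.

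The space $K_{\leq h}$ lies in a finite dimensional graded subcoalgebra. Since $\Gamma$ acts locally finitely, we may take it to be $\kappa$-stable. Replace $H$ by the subalgebra it generates, and $K,K'$ by their intersections with this subalgebra. We may thus assume $\dim H_{\leq h}<\infty$, and we argue by induction on this dimension, for all lattices $\Gamma$ at once. In the same way we may assume that $H_{\leq h}$ generates $H$.

Choose a homogeneous basis $b_1,\dots,b_r$ of the augmentation ideal in heights at most $h$. Order it by weakly increasing height, and choose it so that
\[
\kappa_ab_s\in\C b_1+\dots+\C b_s\qquad\text{for all }a\text{ and }s.
\]
Give $b_s$ the multidegree $e_s\in\N^r$. Order multidegrees lexicographically, with later coordinates dominating, and filter $H$ by the spans of monomials of bounded multidegree. The action $\kappa$ preserves this filtration. The element $\Delta b_s-b_s\otimes1-1\otimes b_s$ involves only $b_1,\dots,b_{s-1}$, so it has smaller filtration degree than $b_s$.

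Consequently $\gr H$ is a strict $\Z^r$-graded bialgebra. It is generated by the symbols of the $b_s$, which are primitive, and each $\kappa_a$ multiplies them by $M$-th roots of unity. For the induced filtrations, $\gr K'\subset\gr K$ are coideal subalgebras. Their characters specialize to $\ch K'$ and $\ch K$ under $e_s\mapsto\deg b_s$. So it suffices to treat these graded objects.

Suppose that two generators $b_s,b_{s'}$ have nonzero symbols. Apply Proposition \ref{prop:slope} to $\gr H$, with $\wt$ equal to the $s$-th coordinate. The two symbols have different slopes. Hence every $B_\mu$ has smaller dimension than $\gr H$ in heights at most $h$, and the induction hypothesis applies to each factor.

It remains to consider a bialgebra generated by one primitive element $b$. Let $\kappa_{\deg b}b=\lambda b$, and let $t$ be the order of $\lambda$, a divisor of $M$. Then
\[
\Delta(b^j)=\sum_i\binom ji_{\!\lambda}b^{j-i}\otimes b^i .
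\]
For $j\geq1$, the Gaussian binomial $\binom j1_\lambda$ is nonzero if $t\nmid j$, and $\binom jt_\lambda=j/t$ is nonzero if $t\mid j$. Therefore either $b$ is not nilpotent, or its first vanishing power is $b^t$. For the same reason, the only graded coideal subalgebras are $\C$, the subalgebra generated by $b^t$, and the whole algebra. With $z=x^{\deg b}$, the ratio of characters is thus one of
\[
1,\qquad P_t(z),\qquad(1-z)^{-1},\qquad(1-z^t)^{-1}.
\]
These have the required form, because
\begin{equation}\label{eq:binary}
P_{tt'}(z)=P_t(z)\,P_{t'}(z^t),\qquad(1-z)^{-1}=\prod_{j\geq0}P_2(z^{2^j}).
\end{equation}
This completes the induction.
\end{proof}

\section{Construction of positive quantum dilogarithm identities}\label{sec:construct}

Throughout this section $\ell$ is a symmetric ray of phase $\phi$, and $\Lambda=\Lambda_\ell$.

\subsection{The algebra of a ray}

The subspace $\bigoplus_{\gamma\in\Lambda}I_\gamma$ is a two-sided ideal of $\bigoplus_{\gamma\in\Lambda}R_\gamma$ for the product $*$. Hence $A:=\bigoplus_{\gamma\in\Lambda}A_\gamma$ is an algebra. By \eqref{eq:wt}, it is graded by type and weight, that is, by $\Gamma:=\Z\Lambda\times\Z$.

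Let $\widetilde R_\gamma:=R_\gamma[D_1^{-1},\dots,D_n^{-1}]$ be the ring of symmetric Laurent polynomials. Since $D_i\cdot(f*g)=(D_if)*(D_ig)$, the shuffle product extends to $\widetilde R$ and to
\[
H:=\bigoplus_{\gamma\in\Lambda}H_\gamma,\qquad H_\gamma:=A_\gamma[D_1^{-1},\dots,D_n^{-1}].
\]
The kernel of $\widetilde R_\gamma\to H_\gamma$ is the sum of the $\widetilde R_\beta*\widetilde R_{\gamma-\beta}$ with $\phi(\beta)>\phi$. By Theorem \ref{thm:HN}, $A$ is a subalgebra of $H$.

\subsection{The coproduct}

We use the usual Drinfeld type coproduct of a shuffle algebra (cf.\ \cite{Neg}). For sets of variables $X,Y$ of types $\beta,\gamma$ and $f\in\widetilde R_{\beta+\gamma}$, put
\begin{equation}\label{eq:Delta}
(\Delta f)(X,Y):=\frac{f(X\sqcup Y)}{\zeta(X,Y)} .
\end{equation}
Here and below, $\zeta$-factors between $X$ and $Y$ are expanded as power series in $Y$. Each homogeneous component of \eqref{eq:Delta} then lies in $\widetilde R_\beta\otimes\widetilde R_\gamma$. Put
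\[
S(X,Y):=\zeta(Y,X)/\zeta(X,Y).
\]
Its constant term in $Y$ is
\begin{equation}\label{eq:kappa}
\kappa_\gamma(X)=\prod_i\ \prod_{u\in X\text{ of color }i}\epsilon_i(\gamma)\,u^{\{\alpha_i,\gamma\}/d_i},
\qquad\epsilon_i(\gamma):=\prod_j(-1)^{\gamma_j\langle\alpha_i,\alpha_j\rangle/l_{ij}} .
\end{equation}

\begin{prop}\label{prop:H}
The algebra $H$ is a weighted bialgebra with coproduct \eqref{eq:Delta}, where $(\gamma,k)\in\Gamma$ acts as multiplication by $\kappa_\gamma$. Every $\kappa_\gamma^{2N_0}-1$ is locally nilpotent on $H$.
\end{prop}

\begin{proof}
For $f\in\widetilde R_\delta$ and $g\in\widetilde R_{\delta'}$, the definition of $*$ gives
\begin{multline}\label{eq:mackey}
\Delta(f*g)(X,Y)=\sum(\Delta f)(X_1,Y_1)\,(\Delta g)(X_2,Y_2)\\
\times S(X_2,Y_1)\,\zeta(X_1,X_2)\,\zeta(Y_1,Y_2).
\end{multline}
The sum is over $X=X_1\sqcup X_2$ and $Y=Y_1\sqcup Y_2$ such that $X_1\sqcup Y_1$ has type $\delta$. For fixed types of the four subsets, each homogeneous component is a finite sum of tensors $(f_1*g_1)\otimes(f_2*g_2)$.

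Let the types of $X$ and $Y$ lie in $\Lambda$. Such a tensor vanishes in $H\otimes H$ if the type of $X_1$ or of $Y_1$ has phase greater than $\phi$. If $\phi(\delta)>\phi$, this applies to all terms. Hence $\Delta$ descends to $H$. If $\delta\in\Lambda$, it applies to all terms except those in which all four types lie in $\Lambda$. Since $\ell$ is symmetric, $\Delta$ preserves the total weight and $S(X_2,Y_1)$ has degree zero in these terms. Thus \eqref{eq:mackey} is (W3), where $c_{2j}$ exchanges the tensor factors and multiplies by the part of $S$ of degree $j$ in $Y_1$, and $c_{2j+1}=0$.

Both iterated coproducts are the expansion of $f(X\sqcup Y\sqcup W)/\bigl(\zeta(X,Y)\zeta(X,W)\zeta(Y,W)\bigr)$, so $\Delta$ is coassociative. The degree in $X$ of \eqref{eq:Delta} is bounded above. This gives (W1). The function $\kappa_\gamma(X)$ is multiplicative in $X$ and in $\gamma$, and it has degree $\{\beta,\gamma\}=0$. This gives (W2).

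Finally, let $\xi$ be a closed point of the spectrum of the commutative ring $H_\beta$. Its entries are nonzero. By Lemma \ref{lem:local}(1), each cluster $\xi'$ of $\xi$ has type $\beta'\in\Lambda$. Choose $\tau$ such that $\tau^N$ is the value of $T$ on $\xi'$. An entry of $\xi'$ of color $i$ can be written as $(\tau\omega)^{d_i}$ with $\omega^N=1$. It contributes $\pm(\tau\omega)^{\{\alpha_i,\gamma\}}$ to \eqref{eq:kappa}. The total exponent of $\tau$ is $\{\beta',\gamma\}=0$, and $N$ divides $N_0\{\alpha_i,\gamma\}$. Hence $\kappa_\gamma(\xi)^{2N_0}=1$. By the Nullstellensatz, $\kappa_\gamma^{2N_0}-1$ is nilpotent in $H_\beta$.
\end{proof}

\subsection{Positivity}

Let $w=(w_i)\in\N^n$ and put $w(\gamma):=\sum_iw_id_i\gamma_i$. Let $\sigma$ be the substitution $y^\gamma\mapsto q^{2w(\gamma)}y^\gamma$.

\begin{thm}\label{thm:ratio}
The series $F:=\bA_\ell/\sigma(\bA_\ell)$ is a product of factors $P_p(q^ky^\gamma)$, where $\gamma\in\Lambda\setminus\{0\}$, $k\in\Z$, and $p$ is a prime divisor of $2N_0$. Each $\gamma$ occurs in finitely many factors.
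\end{thm}

\begin{proof}
Multiplication by $D^w:=\prod_iD_i^{w_i}$ is an algebra automorphism of $H$. It raises weights in type $\gamma$ by $2w(\gamma)$, and it satisfies $\Delta D^w=(D^w\otimes D^w)\Delta$. If $f$ is a polynomial, \eqref{eq:Delta} contains no negative powers of the variables in $Y$. Hence $D^wA\subset A$ are coideal subalgebras of $H$. By Theorem \ref{thm:HN}, their characters are $\sigma(\bA_\ell)$ and $\bA_\ell$. The first assertion now follows from Proposition \ref{prop:H} and Theorem \ref{thm:coideal}, with $M=2N_0$.

For the second, let $\mathcal O\subset\Q(q)$ be the local ring at $q=1$. The space $\mathfrak L=\prod_{\gamma\neq0}(q-1)^{-1}\mathcal O\,y^\gamma$ is a pronilpotent graded Lie algebra under the commutator, and it contains each $\log\E_{d_i}(y_i)$. So the factorization \eqref{eq:wcf} takes place in $\exp\mathfrak L$. It follows that $\log F=(1-\sigma)\log\bA_\ell$, and hence $F$, has coefficients in $\mathcal O$.

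Each coefficient of $F$ is thus a rational function which is regular at $q=1$, and its poles lie among $0$ and the roots of unity. Its Laurent expansion has nonnegative integer coefficients by the first assertion. Letting $q$ increase to $1$, we see that the expansion is finite. Every factor $P_p(q^ky^\gamma)$ contributes $q^k$ to the coefficient of $y^\gamma$, so there are finitely many for each $\gamma$.
\end{proof}

\textbf{Remark.} Apart from the finiteness assertion, Theorems \ref{thm:HN} and \ref{thm:ratio} do not use acyclicity. They hold for any form with $\langle\alpha_i,\alpha_i\rangle=d_i$ and $\langle\alpha_i,\alpha_j\rangle\in-l_{ij}\N$ for $i\neq j$, if the left side of \eqref{eq:wcf} is replaced by $\ch R$.

\section{Examples of positive quantum dilogarithm identities}\label{sec:examples}

In the first two subsections $n=2$ and $\phi(\alpha_2)>\phi(\alpha_1)$. Since $N$ divides $d_1a_{12}$, we have $N_0=1$. We put $x=y^{\alpha_1+\alpha_2}$, and $\ell$ is the ray through $Z(\alpha_1+\alpha_2)$.

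\subsection{Type $A_1^{(1)}$}

Let $d_1=d_2=1$ and $a_{12}=a_{21}=-2$. Then \eqref{eq:wcf} is the first identity of \cite{DGS,Sug}, and its imaginary factor is $\E_1(-qx)^{-1}\E_1(-q^{-1}x)^{-1}$. By \eqref{eq:binary},
\[
\bA_\ell=\prod_{j\geq0}\E_{2^j}\bigl(q^{2^j}x^{2^j}\bigr)\,\E_{2^j}\bigl(q^{-2^j}x^{2^j}\bigr),
\]
which is of the form \eqref{eq:intro}. Thus inverse quantum dilogarithms with negated argument count as positive factors.

\subsection{A wild type of rank two}

Let $(d_1,d_2)=(2,3)$ and $(a_{12},a_{21})=(-3,-2)$. Then $A_{\alpha_1+\alpha_2}=\C[u,v]/(u^3-v^2)$, so the coefficient of $x$ in $\bA_\ell$ is
\[
q^{-1}\,\frac{1-q^{12}}{(1-q^4)(1-q^6)} .
\]
With interval $1$ we find, modulo $x^2$,
\[
\bA_\ell\equiv\E_1(q^{-2}x)\,\E_1(x)^{-1}\,\E_1(q^2x).
\]
This is the nonpositivity studied in \cite{LLRZ,Nak2}. It reflects the absence of a function of degree one on the cusp. With the intervals $d_1$ and $d_2$ of \eqref{eq:intro}, we have instead
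\[
\bA_\ell\equiv\E_2(q^{-3}x)\,\E_2(q^3x)\equiv\E_3(q^{-4}x)\,\E_3(x)\,\E_3(q^4x).
\]
By the theorem below, both expressions continue positively to all orders in $x$. The example also shows that $d_i\gamma_i$ cannot be replaced by $\gcd_j(d_j\gamma_j)$ in \eqref{eq:intro}.

\subsection{Arbitrary type}

\begin{mainthm}\label{thm:main}
Consider the formula \eqref{eq:wcf} for any symmetrizable generalized Cartan matrix and any central charge, and let $\ell$ be a symmetric ray. Let $w\in\N^n$ be such that $w(\gamma)=\sum_iw_id_i\gamma_i$ is positive on $\Lambda_\ell\setminus\{0\}$.
\begin{enumerate}
\item There are integers $c(\gamma,k,p)\geq0$, with finitely many nonzero for each $\gamma$, such that
\[
\bA_\ell=\prod_{\gamma\in\Lambda_\ell\setminus\{0\}}\ \prod_{k\in\Z}\ \prod_{\substack{p\mid2N_0\\ p\text{ prime}}}
\E^{(p)}_{w(\gamma)}(q^ky^\gamma)^{c(\gamma,k,p)} .
\]
\item There are unique integers $\Omega(\gamma,k)$, with finitely many nonzero for each $\gamma$, such that
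\[
\bA_\ell=\prod_{\gamma\in\Lambda_\ell\setminus\{0\}}\ \prod_{k\in\Z}\E_{w(\gamma)}(q^ky^\gamma)^{\Omega(\gamma,k)} .
\]
We have $\Omega(\gamma,k)\geq0$ whenever $\gcd(N_0,k,\gamma_1,\dots,\gamma_n)$ has no odd prime factor.
\end{enumerate}
\end{mainthm}

\begin{proof}
By the assumption on $w$, the series $\sigma^j(\bA_\ell)$ tends to $1$ coefficientwise in the $q$-adic topology. Hence $\bA_\ell=\prod_{j\geq0}\sigma^j(F)$. Moreover
\[
\prod_{j\geq0}\sigma^j\Bigl(P_p\bigl(q^{k+w(\gamma)}y^\gamma\bigr)\Bigr)=\E^{(p)}_{w(\gamma)}(q^ky^\gamma).
\]
So (1) follows from Theorem \ref{thm:ratio}.

The formula in (2) is equivalent to $F=\prod\bigl(1+q^{k+w(\gamma)}y^\gamma\bigr)^{\Omega(\gamma,k)}$. Since $F$ has coefficients in $\Z[q^{\pm1}]$, such exponents exist and are unique, by induction on the height. For an odd prime $p$, \eqref{eq:binary} gives
\[
P_p(z)=\frac{1-z^p}{1-z}=\prod_{j\geq0}\frac{1+z^{2^j}}{1+z^{2^jp}} .
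\]
By Theorem \ref{thm:ratio}, a negative contribution to $\Omega(\gamma,k)$ therefore requires an odd prime $p\mid N_0$ which divides $\gamma$ and $k+w(\gamma)$. Such a prime also divides $k$.
\end{proof}

\end{document}
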